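# Single-index estimation with small bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the limit distribution of Ichimura's semiparametric least squares estimator for every bandwidth $h\sim cn^{-\eta}$ with $0<\eta<1$. Existing results require $\eta<1/3$. There are five regimes, and the estimator is not root-$n$ consistent when $\eta>1/3$. At $\eta=2/5$ the limit is the maximizer of a stationary Gaussian field with parabolic drift. For $\eta>2/5$ the limit is again normal, but the rate is $(n^2h\log n)^{1/4}$ and the covariance is not of sandwich form. The last two cases follow from a general theorem on criteria whose noise decorrelates rapidly in the parameter. The same theorem shows that the index maximizing Chatterjee's rank correlation is asymptotically normal at the exact rate $(n\log n)^{1/4}$.

## 1. Introduction

Many procedures choose a linear index by smoothing the response against each candidate index and optimizing the resulting fit. Examples include projection pursuit regression [Friedman and Stuetzle (1981)], semiparametric least squares [Ichimura (1993)], semiparametric binary choice [Klein and Spady (1993)] and adaptive dimension reduction [Xia et al. (2002)]. Their distribution theory linearizes a first-order condition, and this requires a lower bound on the bandwidth $h$. For responses with $m$ moments, Ichimura (1993) assumes $nh^{3+3/(m-1)}/\log(1/h)\to\infty$. The smoother itself is consistent as soon as $nh\to\infty$. To our knowledge, neither the exact rate nor the limit distribution of the index estimator is known for bandwidths between $n^{-1}$ and $n^{-1/3}$.

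In this paper we determine both for semiparametric least squares with a smooth trimming weight and $h\sim cn^{-\eta}$.

| Bandwidth exponent | Rate | Limit |
|---|---|---|
| $0<\eta<1/3$ | $n^{1/2}$ | classical normal |
| $\eta=1/3$ | $n^{1/2}$ | normal with larger covariance |
| $1/3<\eta<2/5$ | $nh^{3/2}$ | normal |
| $\eta=2/5$ | $n^{2/5}$ | argmax of a Gaussian field with drift |
| $2/5<\eta<1$ | $(n^2h\log n)^{1/4}$ | normal, with covariance proportional to the inverse Hessian |

The limits are centered at the true value for $1/4<\eta<2/3$, and at a deterministic sequence otherwise.

Our main theorem covers the last two rows. There the criterion is a parabola plus a noise field with correlation length $h$. When $\eta>2/5$, the estimator selects the best of a polynomially large number of nearly independent noise peaks. Its normality then comes from extreme value theory.

The theorem needs no differentiability, so it also applies to nearest-neighbor criteria. We illustrate this with the coefficient of Chatterjee (2021). Maximizing it over linear indices gives an estimator with no tuning parameter, and we find its rate and limit distribution.

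The closest earlier work is of two kinds. For single-index estimators, Härdle, Hall and Ichimura (1993) and Delecroix, Hristache and Patilea (2006) allow data-driven bandwidths around $n^{-1/5}$, and Härdle, Xia and Linton (2009) derive higher-order expansions. These results stay within the root-$n$ regime. Small bandwidth asymptotics were developed for average derivatives by Cattaneo, Crump and Jansson (2014) and refined by Cattaneo et al. (2023). They were extended to classes of two-step estimators by Cattaneo and Jansson (2018), and to convex pairwise difference estimators by Cattaneo, Jansson and Nagasawa (2025). The mechanism in our second and third rows, a degenerate U-statistic that competes with the linear term, is the one found in that literature. Its arguments rest on linearization or convexity, and neither is available in the last two rows.

Our results also add to the theory of Chatterjee's coefficient. For a fixed covariate, Lin and Han (2022) prove asymptotic normality, Auddy, Deb and Nandy (2024) find detection thresholds, and Dette and Han (2026) study efficient estimation. Azadkia and Chatterjee (2021) optimize a related coefficient over sets of variables. We are not aware of a distribution theory for its maximizer over directions.

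Finally, the maximizer of a stationary Gaussian process minus a flat parabola, including the fourth root of a logarithm in its scale, is familiar from Burgers turbulence [Kida (1979), Molchanov, Surgailis and Woyczynski (1995)]. We prove the version that we need, which permits nonsmooth fields, and transfer it to statistical criteria.

Section 2 gives the setup and Section 3 the two examples. Section 4 contains the general theorem, and Section 5 applies it. Section 6 concludes. Proofs are in the Appendix.

## 2. Estimation of an index by local averaging

We observe i.i.d. copies $(Y_i,X_i)$, $i\le n$, of $(Y,X)$, where $X=(X^0,Z)\in\mathbb R\times\mathbb R^d$ and $d$ is fixed. The candidate indices are
$$X_\theta=X^0+\theta^\top Z,\qquad\theta\in\Theta,$$
where $\Theta$ is compact and convex. The true value $\theta_0$ lies in its interior. We write $V=X_{\theta_0}$ and $\delta=\theta-\theta_0$, and identify a covariate value $x$ with $(v,z)$.

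The law of $Z$ is $P$, the density of $V$ is $f_V$, and the density of $V$ given $Z=z$ is $f(v|z)$. We let $\tilde X=(V,\tilde Z)$ be a copy of $X$ that is conditionally independent of $X$ given $V$.

The estimator $\hat\theta$ is any measurable choice that, with probability tending to one, globally minimizes a criterion $Q_n$ over $\Theta$.

The following heuristic explains our results. A smoother with bandwidth $h$ fits about $1/h$ parameters, so the amount of noise that it fits fluctuates on the scale $h^{-1/2}$. Moving $\theta$ by much more than $h$ regroups the observations and renews this fluctuation. One therefore expects
$$Q_n(\theta)\approx\text{const}+\tfrac n2\delta^\top H\delta-\sqrt n\,\delta^\top S-h^{-1/2}G(\delta/h),$$
with a normal vector $S$ and a stationary field $G$. The slope $h^{-3/2}$ of the last term reaches $\sqrt n$ at $\eta=1/3$. Its curvature $h^{-5/2}$ reaches $n$ at $\eta=2/5$.

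## 3. Motivating examples

### 3.1. Semiparametric least squares

Let $Y=g(V)+\varepsilon$, where $E(\varepsilon|X)=0$ and $g$ is unknown. For a kernel $K$ and a trimming weight $w$, put $K_h=K(\cdot/h)/h$ and
$$Q_n(\theta)=\sum_{i=1}^n w(X_i)\left(Y_i-\frac{\sum_{j\ne i}K_h(X_{j\theta}-X_{i\theta})Y_j}{\sum_{j\ne i}K_h(X_{j\theta}-X_{i\theta})}\right)^2,\tag{3.1}$$
with $0/0=0$. As in Härdle, Hall and Ichimura (1993), only the outer sum is trimmed.

### 3.2. Maximal Chatterjee correlation

Let $Y$ be independent of $X$ given $V$, with a continuous distribution function. Sort the observations by $X_{i\theta}$, breaking ties by label, and let $\mathcal E_\theta$ be the set of the $n-1$ adjacent pairs. With $F_n$ the empirical distribution function of the responses, put
$$Q_n(\theta)=\sum_{\{i,j\}\in\mathcal E_\theta}|F_n(Y_i)-F_n(Y_j)|.\tag{3.2}$$
Chatterjee's coefficient for $X_\theta$ and $Y$ is $\xi_n(\theta)=1-3nQ_n(\theta)/(n^2-1)$. Thus $\hat\theta$ maximizes $\xi_n$. The effective bandwidth is $h=1/n$.

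## 4. Asymptotic properties

For random variables $A$ and positive numbers $b$, which may depend on $n$ and on further indices, we write $A\prec b$ or $A=O_\prec(b)$ if
$$\|A/b\|_{L^p}=O(n^\epsilon)\quad\text{for all }p<\infty\text{ and }\epsilon>0,$$
uniformly in the indices. Such bounds may be added and multiplied. They are also preserved by maxima over polynomially many indices.

In this section $n^\eta h\to c\in(0,\infty)$ with $2/5\le\eta\le1$. For some $\kappa\in(0,1/4]$, define
$$\lambda=nh^{5/2},\qquad \mathcal B_n=\{t\in\mathbb R^d:|t|\le n^\kappa\lambda^{-1/2}\},\qquad T_n=\mathcal B_n\cap n^{-2}\mathbb Z^d.$$
We write $[t]$ for the grid point obtained by rounding each coordinate of $t$ toward zero.

### 4.1. Assumptions

**Assumption 1 (Expansion).** There are deterministic $\theta_n$ with $\theta_n+h\mathcal B_n\subset\Theta$, a positive definite matrix $H$, random variables $C_n$ and a random field $U_n$ on $T_n$ with the following property. With probability tending to one, $\hat\theta\in\theta_n+h\mathcal B_n$ and
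$$\sup_{t\in\mathcal B_n}\Big|h^{1/2}\{Q_n(\theta_n+ht)-C_n\}-\tfrac\lambda2t^\top Ht+U_n([t])\Big|\le n^{-\kappa}.$$

The preliminary rate in Assumption 1 may be off by a small power of $n$, so crude bounds suffice to verify it.

**Assumption 2 (Degeneracy).** Conditionally on a $\sigma$-field $\mathcal F$, the variables $W_1,\dots,W_n$ are independent and
$$U_n(t)=\sum_{i<j}\varphi_{ij,t}.$$
Here $\varphi_{ij,t}=\varphi_{ji,t}$ is an $\mathcal F$-measurable function of $(W_i,W_j)$, and for all $i\neq j$,
$$E(\varphi_{ij,t}|\mathcal F,W_i)=0,\qquad \sum_{l\ne i}\varphi_{il,t}\prec n^{-1/2},\qquad\sum_{l\ne i}|\varphi_{il,t}|\prec n^{-\kappa}.$$

The two bounds say that no observation has much influence on the field, either directly or through its interactions with the others.

**Assumption 3 (Decorrelation).** Uniformly in $s,t\in T_n$,
$$\operatorname{Cov}(U_n(s),U_n(t)|\mathcal F)-\rho(t-s)\prec n^{-\kappa}.$$
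Here $\rho$ is a stationary covariance function with $\sigma^2=\rho(0)>0$, and for some $a\in(0,1]$ and $C<\infty$,
$$\rho(0)-\rho(t)\le C|t|^a,\qquad|\rho(t)|\le C|t|^{-a}.$$

The covariance need be neither differentiable nor integrable. Let $G$ be a continuous centered Gaussian field with covariance $\rho$.

### 4.2. The limit theorem

**Theorem 1.** *Let Assumptions 1–3 hold.*

*(i) If $\eta=2/5$, then*
$$h^{-1}(\hat\theta-\theta_n)\xrightarrow{d}\operatorname*{argmax}_{t\in\mathbb R^d}\{G(t)-\tfrac12c^{5/2}t^\top Ht\},$$
*and the maximizer is almost surely unique.*

*(ii) If $\eta>2/5$, then*
$$\{d(5\eta/2-1)\,n^2h\log n\}^{1/4}(\hat\theta-\theta_n)\xrightarrow{d}N(0,\sigma H^{-1}),$$
*and*
$$\frac{h^{1/2}\{Q_n(\theta_n)-Q_n(\hat\theta)\}}{\{d(5\eta/2-1)\log n\}^{1/2}}\xrightarrow{P}\sigma.$$

The covariance in (ii) contains one inverse Hessian and a standard deviation. The reason is that the winning peak has height about $\sigma u$, where $u^2=d\log(1/\lambda)$. At that height, a handicap $x$ multiplies the chance of winning by about $e^{-ux/\sigma}$. A quadratic handicap therefore produces a normal density. The shape of $\rho$ drops out.

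## 5. Examples revisited

Both examples use the following condition.

**Assumption 4 (Design).** The vector $Z$ has a bounded density with bounded support. The function $f(v|z)$ is bounded, and is Lipschitz in $v$ uniformly in $z$.

### 5.1. Semiparametric least squares

Put $\sigma_\varepsilon^2(X)=E(\varepsilon^2|X)$ and
$$D=g'(V)\{Z-E(Z|V)\},\qquad\bar D=wD-E(wD|V),$$
$$H=2E(wDD^\top),\qquad\Sigma=4E(\varepsilon^2\bar D\bar D^\top),$$
where $w=w(X)$.

**Assumption 5.**

(i) $E|Y|<\infty$, each conditional moment $E(|\varepsilon|^p|X)$ is bounded, and $\sigma_\varepsilon^2>0$.

(ii) The functions $g$, $f$, $\sigma^2_\varepsilon$ and $w$ have continuous, uniformly bounded derivatives in $v$ of orders one to three.

(iii) The weight $w\ge0$ is bounded and has bounded support. The density of $X_\theta$ at $x_\theta$ is bounded away from zero over $\theta\in\Theta$ and $w(x)>0$.

(iv) $K$ is a symmetric $C^3$ density supported on $[-1,1]$.

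(v) $H$ is nonsingular, and $\mu(\theta)=E[w\{g(V)-E(Y|X_\theta)\}^2]>0$ for $\theta\ne\theta_0$.

To describe the noise field, let $\omega(x)=w(x)/f_V(v)$ and $\bar\omega(v)=E\{\omega(X)|V=v\}$. Both are set to zero where $f_V=0$. Define
$$\mathcal K(x,\tilde x,y)=\tfrac12\{\bar\omega(v)+\bar\omega(\tilde v)\}(K*K)(y)-\{\omega(x)+\omega(\tilde x)\}K(y),$$
$$\rho(t)=2E\Big[f_V(V)\sigma_\varepsilon^2(X)\sigma_\varepsilon^2(\tilde X)\int\mathcal K(X,\tilde X,y)\,\mathcal K\big(X,\tilde X,y+t^\top(Z-\tilde Z)\big)\,dy\Big].\tag{5.1}$$
Let $\sigma^2=\rho(0)$ and $\Lambda=-\nabla^2\rho(0)$. We also use the abbreviations
$$\tau=(nh)^{-1/2},\qquad e=e(\theta)=|\delta|+h,\qquad|A|_*=|A|+h|\nabla_\theta A|.$$

**Proposition 1.** *Let Assumptions 4 and 5 hold, and let $n^\eta h\to c\in(0,\infty)$ with $0<\eta<1$. There are deterministic functions $\mu_n$ on $\Theta$, with minimizers $\theta_n=\theta_0+O(h^2+\tau^2)$, such that for large $n$*
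$$\mu_n(\theta)-\mu_n(\theta_n)\ge|\theta-\theta_n|^2/C,\qquad\nabla^2\mu_n(\theta)=H+O(e+\tau^2).$$
*Uniformly in $\theta=\theta_n+ht\in\Theta$, the criterion (3.1) satisfies*
$$Q_n(\theta)=\sum_iw(X_i)\varepsilon_i^2+n\mu_n(\theta)-\sqrt n\,\delta^\top S_n-h^{-1/2}U_n(t)+R_n(\theta)+o_P(n^{-1}),$$
*where*
$$S_n=\frac2{\sqrt n}\sum_i\bar D_i\varepsilon_i,\qquad U_n(t)=-\frac1{n\sqrt h}\sum_{i\ne j}\mathcal K\Big(X_i,X_j,\frac{X_{i\theta}-X_{j\theta}}h\Big)\varepsilon_i\varepsilon_j,$$
$$\sup_{\theta\in\Theta}\frac{|R_n(\theta)|_*}{(\tau+e)h^{-1/2}+\sqrt n\,e^2}\prec1.$$

Together with Theorem 1, this expansion gives the limit distribution for every $\eta$.

**Corollary 1.** *Under the conditions of Proposition 1, $\sigma>0$, $\Lambda$ is positive definite, and the following hold.*

*(a) If $\eta<1/3$, then $\sqrt n(\hat\theta-\theta_n)\xrightarrow{d}N(0,H^{-1}\Sigma H^{-1})$.*

*(b) If $\eta=1/3$, then $\sqrt n(\hat\theta-\theta_n)\xrightarrow{d}N(0,H^{-1}(\Sigma+c^{-3}\Lambda)H^{-1})$.*

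*(c) If $1/3<\eta<2/5$, then $nh^{3/2}(\hat\theta-\theta_n)\xrightarrow{d}N(0,H^{-1}\Lambda H^{-1})$.*

*(d) If $\eta=2/5$, then $h^{-1}(\hat\theta-\theta_n)\xrightarrow{d}\operatorname{argmax}_t\{G(t)-\frac12c^{5/2}t^\top Ht\}$, where $G$ has covariance (5.1).*

*(e) If $\eta>2/5$, then $\{d(5\eta/2-1)n^2h\log n\}^{1/4}(\hat\theta-\theta_n)\xrightarrow{d}N(0,\sigma H^{-1})$.*

*If $1/4<\eta<2/3$, then $\theta_n$ can be replaced by $\theta_0$.*

Part (a) is the classical regime and is included for completeness. The other parts show that the exponent $3$ in the classical bandwidth condition cannot be lowered, however smooth the model is.

### 5.2. Maximal Chatterjee correlation

The criterion (3.2) depends on the responses only through their ranks. We may therefore take $Y$ to be uniform on $[0,1]$. Let $F_v(y)=\Pr(Y\le y|V=v)$, and let $\|\cdot\|$ be the norm of $L^2[0,1]$. In this subsection, put
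$$J(v)=\|\partial_vF_v\|^2,\qquad H=4E\{J(V)\operatorname{Cov}(Z|V)\},$$
$$\sigma^2=4E\int_0^1\!\!\int_0^1\{F_V(y\wedge y')-F_V(y)F_V(y')\}^2\,dy\,dy'.$$

**Assumption 6.** The index $V$ takes values in a compact interval. On this interval, $F_v(y)$ has two derivatives in $v$ that are bounded uniformly in $(v,y)$. Moreover, $H$ is nonsingular, $\sigma>0$, and $E\|F_V-E(F_V|X_\theta)\|^2$ is bounded away from zero outside every neighborhood of $\theta_0$.

The last condition says that $\theta_0$ is a well-separated maximizer of the population coefficient.

**Proposition 2.** *Under Assumptions 4 and 6, the criterion (3.2) satisfies Assumptions 1–3 with $h=1/n$, $\theta_n=\theta_0$, and the above $H$ and $\sigma$.*

**Corollary 2.** *Under Assumptions 4 and 6,*
$$\big(\tfrac{3d}2\,n\log n\big)^{1/4}(\hat\theta-\theta_0)\xrightarrow{d}N(0,\sigma H^{-1}),$$
$$\sqrt{\frac n{\log n}}\,\{\xi_n(\hat\theta)-\xi_n(\theta_0)\}\xrightarrow{P}3\sigma\sqrt{\frac{3d}2}.$$

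By the second statement, optimizing even one coefficient inflates $\xi_n$ by more than its $n^{-1/2}$ sampling error. Inference designed for a fixed covariate therefore does not carry over to the fitted index.

## 6. Conclusions

We have obtained the limit distribution of the semiparametric least squares estimator for all bandwidth exponents between zero and one, and that of the index maximizing Chatterjee's coefficient. With very little smoothing, both are governed by the extremes of a degenerate U-process. Our results concern global optimizers and continuously distributed $Z$. With discrete regressors the covariance (5.1) need not decay, and Theorem 1 does not cover that case.

## Appendix: Proofs

The letter $C$ denotes a constant that may change from line to line. Let $A$ be a function of independent variables, and let $\Delta_kA$ be $A$ minus its value after the $k$th variable is replaced by an independent copy. The inequalities of Burkholder, Jensen and Minkowski give
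$$\|A-EA\|_{L^p}^2\le C_p\sum_k\|\Delta_kA\|_{L^p}^2,\qquad p\ge2.\tag{A.1}$$
The same holds for $A-E(A|\mathcal F)$ under conditional independence.

Consider a linear form, or a quadratic form without diagonal, in independent centered variables with bounded moments. Applying (A.1) once or twice bounds its $L^p$ norm by a constant times the Euclidean norm of its coefficients.

### A.1. Proof of Theorem 1

The proof uses Lemmas 1 and 2 below. After dividing $Q_n$, $U_n$ and $H$ by $\sigma$, we may assume $\sigma=1$.

In case (i), put $u=\ell=1$ and $G_n=G$. In case (ii), put
$$u=\{d\log(1/\lambda)\}^{1/2},\qquad\ell=(\lambda u)^{-1/2},\qquad L=(\log n)^{3/a},$$
and let $G_n$ be a continuous centered stationary Gaussian field with covariance
$$\rho_n(t)=\rho(t)\prod_{j=1}^d(1-|t_j|/L)_+.$$
Then $|\rho_n(t)-\rho(t)|\le C|t|^{-a}(|t|/L)^a=C(\log n)^{-3}$. In both cases $E\{G_n(t)-G_n(0)\}^2\le C|t|^a$, uniformly in $n$.

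Fix a bounded Lipschitz function $\psi$. For $r\in\mathbb R$ and a field $S$ on a set $T$, define
$$M_r(S,T)=\max_{t\in T}\Big\{S(t)-\frac\lambda2t^\top Ht+\frac ru\psi(t/\ell)\Big\},\qquad\Psi_r=u(M_r-M_0).$$
Note that $|\Psi_r|\le|r|\sup|\psi|$.

Let $\hat t=(\hat\theta-\theta_n)/h$. By Assumption 1, the point $[\hat t]$ attains $M_0(U_n,T_n)$ up to $O(n^{-\kappa})$, with probability tending to one. Inserting this point into $M_r$ gives
$$r\psi(\hat t/\ell)\le\Psi_r(U_n,T_n)+o_P(1).\tag{A.2}$$

We next replace $U_n$ by $G_n$. For any deterministic vector $(m_t)$, let
$$F_\beta(x)=\beta^{-1}\log\sum_{t\in T_n}e^{\beta(x_t+m_t)},\qquad\beta=(\log n)^2.$$
This function is within $\beta^{-1}\log|T_n|=O(1/\log n)$ of $\max_t(x_t+m_t)$. The sums of the absolute values of its first, second and third partial derivatives are at most $1$, $2\beta$ and $6\beta^2$. Lemma 1 therefore yields
$$EM_r(U_n,T_n)-EM_r(G_n,T_n)=O(1/\log n)=o(1/u).\tag{A.3}$$
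Dudley's entropy bound gives $E\sup_{\mathcal B_n}|G_n(t)-G_n([t])|=O(n^{-a}\sqrt{\log n})$. Since $\psi$ and $\Psi_r$ are bounded, (A.2) and (A.3) imply
$$\limsup_n\,rE\psi(\hat t/\ell)\le\limsup_nE\Psi_r(G_n,\mathcal B_n).\tag{A.4}$$

In case (i), $G(t)=o(|t|)$ almost surely as $|t|\to\infty$, so the maximum in the theorem is attained. We have $\rho(t)<\rho(0)$ for $t\neq0$, because otherwise $\rho$ would be periodic and could not decay. A continuous Gaussian process on a $\sigma$-compact metric space with nondegenerate increments almost surely has at most one maximizer [Kim and Pollard (1990), Lemma 2.6]. Call the maximizer $t^*$.

The variable $\Psi_r(G,\mathcal B_n)$ converges almost surely to its analogue on $\mathbb R^d$ with $\lambda=c^{5/2}$. By uniqueness, this limit divided by $r$ tends to $\psi(t^*)$ as $r\to0$. By bounded convergence, the right side of (A.4) is $rE\psi(t^*)+o(r)$.

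In case (ii), let $t^*\sim N(0,H^{-1})$. By Lemma 2, the variables $u\{M_r(G_n,\mathcal B_n)-v_n\}$ and $u\{M_0(G_n,\mathcal B_n)-v_n\}$ have Gumbel limits whose means differ by $\log Ee^{r\psi(t^*)}$. Their difference $\Psi_r$ is bounded. Passing to jointly convergent subsequences therefore shows that
$$E\Psi_r(G_n,\mathcal B_n)\to\log Ee^{r\psi(t^*)}=rE\psi(t^*)+o(r).$$

In both cases, divide (A.4) by $r$ and let $r\to0$ from each side. This gives $E\psi(\hat t/\ell)\to E\psi(t^*)$. The distributional claims follow, since in case (ii) we have $(h\ell)^{-4}=n^2hu^2$ and $u^2\sim d(5\eta/2-1)\log n$.

For the last claim, apply Lemma 1 to $\chi(F_\beta/u)$, where $\chi$ is bounded with three bounded derivatives. Together with Lemma 2, this gives $M_0(U_n,T_n)/u\to1$ in probability. By Assumption 3, $U_n(0)=O_P(1)$. The claim now follows from Assumption 1. ∎

The first lemma combines Gaussian interpolation, as used with the smooth maximum by Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013), with the exchangeable pair used by Döbler and Peccati (2017). Koike (2023) gives related bounds for homogeneous sums.

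**Lemma 1.** *Let $S=(S_t)_{t\in T}$ with $|T|\le n^C$. Suppose that each coordinate is either a sum as in Assumption 2, or a sum of conditionally centered terms $\varphi_{i,t}(W_i)\prec n^{-1/2}$. Let $G'$ be a centered Gaussian vector with covariance matrix $\Xi$, and put*
$$\gamma=E\max_{s,t}|\operatorname{Cov}(S_s,S_t|\mathcal F)-\Xi_{st}|.$$
*Let $F\in C^3$ have bounded gradient and satisfy $\sum|\partial_{st}F|\le\beta_2$ and $\sum|\partial_{stv}F|\le\beta_3$ everywhere. Then*
$$|EF(S)-EF(G')|\le\beta_2\gamma+C(\beta_2+\beta_3)n^{-\kappa/2}.$$

*Proof.* Let $d_s\in\{1,2\}$ be the order of the sum $S_s$. Degeneracy gives $\sum_kE(\Delta_kS_s|\mathcal F,W)=d_sS_s$. Since $W_k$ and its copy are exchangeable, every bounded function $A$ of $S$ satisfies
$$E(S_sA)=\frac1{2d_s}\sum_kE(\Delta_kS_s\,\Delta_kA).\tag{A.5}$$
Put $\Gamma_{st}=(2d_s)^{-1}\sum_k\Delta_kS_s\Delta_kS_t$. The same argument with $A=S_t$ shows that $E(\Gamma_{st}|\mathcal F)=\operatorname{Cov}(S_s,S_t|\mathcal F)$.

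Take $G'$ independent of everything else, and let $S(x)=\sqrt xS+\sqrt{1-x}\,G'$. Then
$$\frac d{dx}EF(S(x))=\frac12\sum_sE\Big[\partial_sF(S(x))\Big(\frac{S_s}{\sqrt x}-\frac{G'_s}{\sqrt{1-x}}\Big)\Big].$$
Apply (A.5) and Taylor's formula with integral remainder to the first part. Apply Gaussian integration by parts to the second. Integration over $x$ gives
$$|EF(S)-EF(G')|\le\beta_2E\max_{s,t}|\Gamma_{st}-\Xi_{st}|+\beta_3\sum_kE\max_t|\Delta_kS_t|^3.$$
Since $\Delta_kS_t\prec n^{-1/2}$, the last sum is $O(n^{-1/2+\epsilon})$.

Now regard $\Gamma_{st}$ as a function of the $n$ pairs consisting of $W_k$ and its copy, and resample the $m$th pair. The term $k=m$ changes by $O_\prec(n^{-1})$. For $k\ne m$, the factor $\Delta_kS_t$ changes by at most four terms $|\varphi_{km,t}|$, evaluated at original or resampled arguments. The sum of these over $k$ is $O_\prec(n^{-\kappa})$. Hence $\Gamma_{st}$ changes by $O_\prec(n^{-1/2-\kappa})$, and (A.1) gives $\Gamma_{st}-E(\Gamma_{st}|\mathcal F)\prec n^{-\kappa}$. ∎

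The second lemma uses the classical blocking argument [Leadbetter, Lindgren and Rootzén (1983)]. A concavity property replaces exact tail asymptotics.

**Lemma 2.** *In case (ii) there are constants $v_n\sim u$ such that, for every $r$ and $y$,*
$$\Pr\{M_r(G_n,\mathcal B_n)\le v_n+y/u\}\to\exp\Big(-e^{-y}\int e^{\chi_r(x)}dx\Big),$$
*where $\chi_r(x)=r\psi(x)-\frac12x^\top Hx$.*

*Proof.* Let $q=\lceil\log n\rceil$, $I=[0,qL]^d$, $I^+=[0,(q+1)L]^d$ and $N=\{\ell/((q+1)L)\}^d$. Then $2\log N\sim u^2$. Define
$$p(v)=\Pr(\max_IG_n>v),\qquad\zeta(v)=\Phi^{-1}(1-p(v)),$$
where $\Phi$ is the standard normal distribution function.

By Dudley's bound, a median $m$ of $\max_IG_n$ is $O(\sqrt{\log\log n})$. Gaussian isoperimetry and comparison with a single point give
$$v-m\le\zeta(v)\le v\qquad\text{for }v\ge m.$$
The inequality of Ehrhard (1983) states that $\Phi^{-1}$ of Gaussian measure is concave under Minkowski combinations of convex sets. It implies that $\zeta$ is concave.

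We can therefore choose $v_n$ with $p(v_n)=1/N$, and $v_n\sim\zeta(v_n)\sim u$. By concavity and the two bounds, every chord of $\zeta$ on $[v_n/2,\infty)$ has slope between $1$ and $v_n/(v_n-2m)=1+o(1)$. Mills' ratio now gives
$$Np(v_n+z/u)\to e^{-z}\ \text{ locally uniformly},\qquad Np(v_n+z/u)\le e^{-z/2}\ \text{ for }z\ge0,\tag{A.6}$$
the second statement for all large $n$.

The set $I^+\setminus I$ is covered by $d2^{d-1}$ boxes with one side of length $L$ and all other sides of length $qL$. The cube $I$ contains $\lfloor q/2\rfloor$ translates of any such box that are separated by at least $L$ in one coordinate. The restrictions of $G_n$ to these translates are independent. Hence, whenever $p(v)\le1/2$,
$$\Pr\Big(\sup_{I^+\setminus I}G_n>v\Big)\le Cp(v)/q.\tag{A.7}$$

The field being maximized is $G_n(t)+\chi_r(t/\ell)/u$. Tile $\mathbb R^d$ by translates of $I^+$. The maxima over the corresponding translates of $I$ are independent. Let $\underline p_j$ and $\overline p_j$ be the infimum and supremum of $p(v_n+\{y-\chi_r(t/\ell)\}/u)$ over tile $j$. By (A.7), the probability in the lemma lies between
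$$\prod_j(1-\overline p_j)-\frac Cq\sum_j\overline p_j\qquad\text{and}\qquad\prod_{j:\ \text{tile }j\subset\mathcal B_n}(1-\underline p_j).$$
After division by $\ell$, the tiles have volume $1/N$ and vanishing diameter, and $\mathcal B_n/\ell$ exhausts $\mathbb R^d$. By (A.6) and dominated convergence, the sum of the probabilities in either product tends to $e^{-y}\int e^{\chi_r}$. Their maximum tends to zero. The lemma follows. ∎

### A.2. Proof of Proposition 1

We prove the stochastic bounds for fixed $\theta$. The quantities bounded below, and their gradients, have Lipschitz constants $O_\prec(n^C)$ in $\theta$. A polynomially fine grid therefore makes the bounds uniform. Note that $|AB|_*\le|A|_*|B|_*$.

We use two facts repeatedly. First, for a function $a$ and a bounded function $k$ with compact support,
$$E\Big[a(X)\frac1hk\Big(\frac{X_\theta-x_\theta}h\Big)\Big]=\iint k(y)\,(af)\big(v+\delta^\top(z-z')+hy,\,z'\big)\,dy\,P(dz').\tag{A.8}$$
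If $a$ is smooth in $v$, the derivatives of this expression in $\theta$ and $h$ are bounded uniformly in $h$.

Second, consider at most $n$ independent terms that are bounded by $b$ and are each nonzero with probability $O(h)$. By Rosenthal's inequality, their sum differs from its mean by $O_\prec(b/\tau)$. In particular, each observation has $O_\prec(nh)$ neighbors within index distance $2h$.

*Step 1: Removing the denominators.* For $x$ in a neighborhood of the support of $w$, let
$$\bar f_\theta(x)=EK_h(X_\theta-x_\theta),\qquad b_\theta(x)=\frac{E[\{g(v)-g(V)\}K_h(X_\theta-x_\theta)]}{\bar f_\theta(x)}.$$
By (A.8), $\bar f_\theta$ is bounded away from zero, and both functions have bounded second derivatives in $\theta$. Moreover,
$$|\bar f_\theta-f_V|_*\le Ce,\qquad b_{\theta_0}=O(h^2),\qquad\nabla b_\theta=-D+O(e).\tag{A.9}$$
It follows that $|b_\theta+\delta^\top D|_*\le Ce^2$.

Write $w_i=w(X_i)$. If $w_i>0$, put $b_i=b_\theta(X_i)$, $k_{ii}=0$ and
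$$k_{ij}=\frac{K_h(X_{j\theta}-X_{i\theta})}{(n-1)\bar f_\theta(X_i)},\qquad B_i=\sum_jk_{ij}-1,\qquad A_i=\sum_jk_{ij}\{g(V_i)-g(V_j)-b_i\}.$$
If $w_i=0$, set all these quantities to zero.

Given $X_i$, both $A_i$ and $B_i$ are centered. We have $|k_{ij}|_*\le C\tau^2$, and $|V_i-V_j|\le Ce$ whenever $|k_{ij}|_*\neq0$. Thus
$$|B_i|_*\prec\tau,\qquad|A_i|_*\prec e\tau.$$
For $w_i>0$, the $i$th residual in (3.1) equals
$$\varepsilon_i+b_i+\Big(A_i-\sum_jk_{ij}\varepsilon_j\Big)\Big/(1+B_i).$$

Replace $(1+B_i)^{-1}$ by $P_i=\sum_{l=0}^q(-B_i)^l$, where the fixed integer $q$ is so large that $n\tau^{q+1}=O(n^{-2})$. This changes $Q_n$ by $o_P(n^{-1})$, uniformly in $\theta$. Put $L_{ij}=P_ik_{ij}$ and $r_i=b_i+P_iA_i$. The modified criterion is exactly
$$\sum_iw_i\varepsilon_i^2+Q^X+2\sum_jc_j\varepsilon_j+\sum_jM_{jj}\{\varepsilon_j^2-\sigma_\varepsilon^2(X_j)\}+\sum_{j\ne l}M_{jl}\varepsilon_j\varepsilon_l,\tag{A.10}$$
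where
$$c_j=w_jr_j-\sum_iw_ir_iL_{ij},\qquad M_{jl}=\sum_iw_iL_{ij}L_{il}-w_jL_{jl}-w_lL_{lj},$$
$$Q^X=\sum_iw_i(r_i^2+P_i^2N_i),\qquad N_i=\sum_jk_{ij}^2\sigma_\varepsilon^2(X_j).$$
All these coefficients depend only on the covariates.

*Step 2: The terms containing the errors.* For $w_i>0$, we have $|P_i-1|_*\prec\tau$ and $|r_i+\delta^\top D_i|_*\prec e\tau+e^2$. Conditioning on $X_j$, the two facts above give
$$\Big|\sum_iw_iD_iL_{ij}-E(wD|V=V_j)\Big|_*\prec\tau+e.$$
Hence $|c_j+\delta^\top\bar D_j|_*\prec e\tau+e^2$. Conditioning on all covariates, we obtain
$$\Big|2\sum_jc_j\varepsilon_j+\sqrt n\,\delta^\top S_n\Big|_*\prec eh^{-1/2}+\sqrt n\,e^2.$$

Next, $|M_{jj}|_*\prec\tau^2$. The diagonal term in (A.10) is therefore $O_\prec(\sqrt n\tau^2)=O_\prec(\tau h^{-1/2})$ in the norm $|\cdot|_*$.

Now let $j\ne l$ and $y=(X_{j\theta}-X_{l\theta})/h$. The following estimates also hold in $|\cdot|_*$. Given $X_j$ and $X_l$, the sum $\sum_iw_ik_{ij}k_{il}$ is within $O_\prec(\tau^3)$ of its mean. By (A.8) and (A.9), this mean is $\tau^2\{\bar\omega(V_j)(K*K)(y)+O(e)\}$. The same is true with $V_l$ in place of $V_j$. Inserting the factors $P_i^2$ costs $O_\prec(\tau^3)$. Similarly, $w_jL_{jl}=\tau^2\{\omega(X_j)K(y)+O_\prec(\tau+e)\}$. Thus
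$$|M_{jl}-\tau^2\mathcal K(X_j,X_l,y)|_*\prec\tau^2(\tau+e).$$
The left side vanishes for $|y|>2$, so it is nonzero for only $O_\prec(n^2h)$ pairs. Consequently,
$$\Big|\sum_{j\ne l}M_{jl}\varepsilon_j\varepsilon_l+h^{-1/2}U_n(t)\Big|_*\prec n\sqrt h\,\tau^2(\tau+e)=(\tau+e)h^{-1/2}.$$

*Step 3: The fluctuation of $Q^X$.* Resample $X_m$, and measure all changes in $|\cdot|_*$. The $m$th summand of $Q^X$ changes by $O_\prec(e^2+\tau^2)$. Only $O_\prec(nh)$ other summands change. In each of them, $B_i$, $A_i$ and $N_i$ change by $O(\tau^2)$, $O(e\tau^2)$ and $O(\tau^4)$, respectively. Each such summand therefore changes by $O_\prec(\tau^2(e^2+\tau^2))$. By (A.1),
$$|Q^X-EQ^X|_*\prec\sqrt n(e^2+\tau^2)=\sqrt n\,e^2+\tau h^{-1/2}.$$
This proves the expansion, with $\mu_n=EQ^X/n$.

*Step 4: The mean.* We have
$$\mu_n(\theta)=E(wb_\theta^2)+E\big[w_1(2b_1P_1A_1+P_1^2A_1^2+P_1^2N_1)\big].$$
Condition on $X_1$, and write $B_1=\sum_{j\ne1}\{k_{1j}-(n-1)^{-1}\}$. Expand the products of sums in the second term, and group the factors that have the same index $j$. Count a factor from $A_1$ or $B_1$ once and a factor from $N_1$ twice.

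Different groups are independent, and a group of size one has mean zero. By (A.8), a group of size $l\ge2$ has mean $n^{-1}\tau^{2(l-1)}$ times a function that is bounded together with its first two $\theta$-derivatives. There are at most $n$ choices for the index of each group. Hence
$$\mu_n(\theta)=E(wb_\theta^2)+\tau^2\nu_n(\theta),$$
where $\nu_n$ is bounded in $C^2(\Theta)$.

By (A.9), $\nabla\mu_n(\theta_0)=O(h^2+\tau^2)$ and $\nabla^2\mu_n=H+O(e+\tau^2)$. By (A.8), $\mu_n$ converges uniformly to the continuous function $\mu$. So $\mu_n$ is uniformly strongly convex on a fixed neighborhood of $\theta_0$, and is bounded away from its minimum outside it. The remaining assertions follow. ∎

### A.3. Proof of Corollary 1

*Nondegeneracy.* The functions $K$ and $K*K$ have different supports and are linearly independent. Hence $\mathcal K(X,\tilde X,\cdot)$ is not identically zero when $w(X)>0$, and neither is its derivative. Thus $\sigma>0$. Since $Z$ has a density given $V$, the matrix
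$$\Lambda=2E\Big[f_V(V)\sigma_\varepsilon^2(X)\sigma_\varepsilon^2(\tilde X)(Z-\tilde Z)(Z-\tilde Z)^\top\int(\partial_y\mathcal K)^2dy\Big]$$
is positive definite.

*The noise field.* Take $\mathcal F$ trivial and $W_i=(X_i,\varepsilon_i)$. Each observation appears in $O_\prec(nh)$ nonzero terms of $U_n(t)$, and their coefficients are $O(1/(n\sqrt h))$. Hence
$$\sum_j\varphi_{ij,t}\prec n^{-1/2},\qquad\sum_j|\varphi_{ij,t}|\prec\sqrt h.$$
The same bounds hold for $\nabla U_n$. The bound for quadratic forms and a grid argument also give
$$\sup_{t:\ \theta_n+ht\in\Theta}\big(|U_n|+|\nabla U_n|+|\nabla^2U_n|\big)(t)\prec1.\tag{A.11}$$

Let $\theta=\theta_n+hs$ and $y=(X_{1\theta}-X_{2\theta})/h$. The covariance of $U_n(s)$ and $U_n(t)$ is
$$\frac{2(n-1)}{nh}E\Big[\sigma_\varepsilon^2(X_1)\sigma_\varepsilon^2(X_2)\,\mathcal K(X_1,X_2,y)\,\mathcal K\big(X_1,X_2,y+(t-s)^\top(Z_1-Z_2)\big)\Big].$$
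Use $y$ in place of $V_2$ as a variable of integration. Then $V_2=V_1+O(e)$, and the Lipschitz conditions give
$$\operatorname{Cov}(U_n(s),U_n(t))=\rho(t-s)+O(e(\theta)).\tag{A.12}$$
The same calculation with $\partial_y\mathcal K$ gives $\operatorname{Var}\nabla U_n(0)\to\Lambda$.

The function $\rho$ is a Lipschitz mixture of autocorrelation functions. By Assumption 4,
$$|\rho(t)|\le C\iint1\{|t^\top(z-z')|\le4\}P(dz)P(dz')\le C/|t|.$$

*A preliminary rate.* Put $\Delta=|\hat\theta-\theta_n|$ and $\lambda=nh^{5/2}$. Note that $e(\hat\theta)\le C(\Delta+h+\tau^2)$ and $\sqrt n\tau^4=\tau^3h^{-1/2}$. Since $Q_n(\hat\theta)\le Q_n(\theta_n)$, Proposition 1 and (A.11) give
$$n\Delta^2\le n^\epsilon\{\sqrt n\Delta+h^{-1/2}+\sqrt n(\Delta^2+h^2)\}$$
with probability tending to one, for every $\epsilon>0$. Therefore, for every $\epsilon>0$,
$$\Delta/h=o_P\big(n^\epsilon(\lambda^{-1/2}+n^{-1/4})\big).\tag{A.13}$$

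*Parts (d) and (e).* Here $\lambda=O(1)$, so (A.13) places $\hat\theta$ in $\theta_n+h\mathcal B_n$ with probability tending to one. Choose $\kappa$ so small that $e$, $\tau$ and $h^{1/4}$ are $O(n^{-5\kappa})$ on this set. After multiplication by $h^{1/2}$, the errors in Assumption 1 are as follows.

- The quadratic approximation of $n\mu_n$ contributes $O(n^{-3\kappa})$.
- The term $\sqrt n(\theta-\theta_n)^\top S_n$ contributes $O_\prec(n^\kappa h^{1/4})$.
- The remainder $R_n$ contributes $O_\prec(\tau+e+n^{2\kappa-1/2})$.
- Replacing $U_n(t)$ by $U_n([t])$ contributes $O_\prec(n^{-2})$.

Thus Assumption 1 holds. Assumptions 2 and 3 follow from the bounds on the noise field, and Theorem 1 applies.

*Parts (a)–(c).* Now $\lambda$ grows polynomially. Let $s_n=(n+h^{-3})^{1/2}$. By (A.13), for small $\kappa$ the estimator lies in the ball $|\theta-\theta_n|\le hn^{-\kappa}$ with probability tending to one. On this ball $e\le Ch$, and so
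$$\sup|\nabla R_n|\prec(\tau+h)h^{-3/2}+\sqrt n\,h,\qquad\sup|\nabla U_n(t)-\nabla U_n(0)|\prec n^{-\kappa}.$$
Put $x=n(\theta-\theta_n)/s_n$ and $\Upsilon_n=\{\sqrt nS_n+h^{-3/2}\nabla U_n(0)\}/s_n$. Uniformly on the ball,
$$\frac n{s_n^2}\{Q_n(\theta)-Q_n(\theta_n)\}=\tfrac12x^\top Hx-x^\top\Upsilon_n+o_P(1+|x|^2).$$
For small $\kappa$ the radius of the ball in $x$ diverges, and $\Upsilon_n=O_P(1)$. Comparing the minimizer first with $x=0$ and then with $x=H^{-1}\Upsilon_n$ yields
$$n(\hat\theta-\theta_n)/s_n=H^{-1}\Upsilon_n+o_P(1).$$
The vectors $S_n$ and $\nabla U_n(0)$ are uncorrelated. By Lemma 1, they converge jointly to independent $N(0,\Sigma)$ and $N(0,\Lambda)$ vectors. Parts (a)–(c) follow.

Finally, $h^2+(nh)^{-1}$ is negligible at the stated rates when $1/4<\eta<2/3$. ∎

### A.4. Proofs of Proposition 2 and Corollary 2

Corollary 2 is Theorem 1(ii) with $\eta=1$, so it remains to prove the proposition. Take $\kappa=1/100$, $\mathcal F=\sigma(X_1,\dots,X_n)$ and $W_i=Y_i$. We use Lemma 3 and its notation, both given in Section A.5.

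*Step 1: Reduction to a grid.* Fix $\theta$, and call two observations close if their indices differ by at most $Cn^{-3}$. Let $N$ count the $i$ that are close to some $j<i$. This count is stochastically dominated by a $\mathrm{Bin}(n,Cn^{-2})$ variable, so $N\prec1$. A chain of $k\ge2$ consecutive close points contains at least $k/3$ disjoint close pairs. Hence at most $3N$ observations are close to another one.

Moving $\theta$ by $O(n^{-3})$ can reorder only these observations. It therefore changes $Q_n$ by $O(N)$. We may thus restrict $\theta$ to an $n^{-3}$-net of $\Theta$ that has polynomial size and contains $\theta_0+T_n/n$.

*Step 2: Decomposition.* Let $a_i(y)=1\{Y_i\le y\}-F_{V_i}(y)$. Then
$$|Y_i-Y_j|=\|a_i-a_j+F_{V_i}-F_{V_j}\|^2.$$
The gaps $|X_{i\theta}-X_{j\theta}|$ over $\mathcal E_\theta$ have a bounded sum. Hence
$$\sum_{\mathcal E_\theta}|V_i-V_j|^k\le C(1+n|\delta|^k),\qquad k=1,2.\tag{A.14}$$
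Expand the squared norm. The cross term $2\sum\langle a_i-a_j,F_{V_i}-F_{V_j}\rangle$ is conditionally centered, and is bounded by (A.1) and (A.14). We obtain
$$\sum_{\mathcal E_\theta}|Y_i-Y_j|=2\sum_i\|a_i\|^2+Q^X(\theta)-\sqrt n\,U_n(n\delta)+O_\prec(1+\sqrt n|\delta|),\tag{A.15}$$
where now
$$Q^X(\theta)=\sum_{\mathcal E_\theta}\|F_{V_i}-F_{V_j}\|^2,\qquad U_n(n\delta)=\frac2{\sqrt n}\sum_{\mathcal E_\theta}\langle a_i,a_j\rangle.$$
Each observation belongs to at most two pairs. Thus Assumption 2 holds, and $U_n\prec1$ by (A.1).

*Step 3: The ranks.* Put $\alpha(y)=F_n(y)-y$. The difference between $Q_n(\theta)$ and the left side of (A.15) is
$$\sum_{\mathcal E_\theta}\operatorname{sign}(Y_i-Y_j)\{\alpha(Y_i)-\alpha(Y_j)\}\prec\sqrt n.\tag{A.16}$$
We need to show that it varies little near $\theta_0$.

Divide $[0,1]$ into $m=\lceil n^{1/6}\rceil$ equal intervals $I_b$. By Bernstein's inequality and monotonicity, the oscillation of $\alpha$ on each interval is $O_\prec((nm)^{-1/2})$. So (A.16) equals
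$$\sum_{b\le m}\alpha(b/m)\sum_{\mathcal E_\theta}\chi_b(Y_i,Y_j)+O_\prec(n^{5/12}),$$
where $\chi_b(y,y')=\operatorname{sign}(y-y')\{1_{I_b}(y)-1_{I_b}(y')\}$.

The conditional mean $\gamma_b(V_i,V_j)$ of $\chi_b(Y_i,Y_j)$ is a polynomial in the values of $F_{V_i}$ and $F_{V_j}$ at the endpoints of $I_b$. It is therefore Lipschitz, uniformly in $b$ and $m$. By (A.1) and (A.14),
$$\sum_{\mathcal E_\theta}\chi_b(Y_i,Y_j)=\sum_i\gamma_b(V_i,V_i)+O_\prec(\sqrt n+n|\delta|).$$
For $|\delta|\le n^{\kappa-1/4}$, it follows that (A.16) equals a random variable not depending on $\theta$, plus $O_\prec(n^{5/12+\kappa})$.

*Step 4: The drift.* Lemma 3 with $\theta^*=\theta=\theta'$ gives
$$Q^X(\theta)/n=2E\|F_V-E(F_V|X_\theta)\|^2+O_\prec(n^{-1/20}).\tag{A.17}$$
Let $A(x,\tilde x)=\frac12\{J(v)+J(\tilde v)\}(z-\tilde z)(z-\tilde z)^\top$. Taylor's formula and the bounded sum of the gaps give
$$Q^X(\theta)=\delta^\top\sum_{\mathcal E_\theta}A(X_i,X_j)\,\delta+O(1+n|\delta|^3).\tag{A.18}$$
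By dominated convergence, $\mathcal I_\theta(A,0)$ is continuous in $\theta$. At $\theta_0$ it equals $EA(X,\tilde X)=H/2$.

Use (A.18) and Lemma 3 on a small fixed neighborhood of $\theta_0$, and use (A.17) outside it. With probability tending to one, this gives $Q^X(\theta)\ge n|\delta|^2/C-C$ on the whole net. Also $Q^X(\theta_0)\le C$. By (A.15) and (A.16), we conclude that $|\hat\theta-\theta_0|\le n^{\kappa-1/4}$ with probability tending to one.

On this ball, (A.18) and Lemma 3 with $\theta^*=\theta_0$ give
$$Q^X(\theta)=\tfrac n2\delta^\top H\delta+O_\prec(n^{9/20+2\kappa}).$$
All error terms in Steps 1–4 are thus $O_\prec(n^{1/2-3\kappa})$ on the ball. Assumption 1 follows.

*Step 5: The covariance.* Let $C_v(y,y')=F_v(y\wedge y')-F_v(y)F_v(y')$ and $A_0(x,\tilde x)=4\iint C_vC_{\tilde v}\ge0$. For $\theta=\theta_0+s/n$ and $\theta'=\theta_0+t/n$ with $s,t\in T_n$, degeneracy and Lemma 3 give
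$$\operatorname{Cov}(U_n(s),U_n(t)|\mathcal F)=\frac1n\sum_{\mathcal E_\theta\cap\mathcal E_{\theta'}}A_0(X_i,X_j)=\rho(t-s)+O_\prec(n^{-1/20}),$$
where $\rho(t)=\mathcal I_{\theta_0}(A_0,t)$. We have $\rho(0)=\sigma^2$. The display also holds for arbitrary fixed $s$ and $t$. Hence $\rho$ is a limit of covariances, and is itself a covariance function.

Since $\Pi_t\le\Pi_0+C|t|$, we have $\rho(0)-\rho(t)\le C|t|$. By (A.19) below,
$$\Pi_t\ge f_V(v)\{|y|/2+|t^\top(z_2-z_1)|/4\}.$$
The integral over $y$ thus contributes at most $4/f_V(v)$. By Assumption 4,
$$\int e^{-f_V(v)|t^\top(z_2-z_1)|/4}f(v|z_2)P(dz_2)\le\min\Big\{f_V(v),\frac C{f_V(v)|t|}\Big\}\le C|t|^{-1/2}.$$
The integral over $z_1$ contributes $f_V(v)$, and $v$ ranges over a bounded set. Hence $0\le\rho(t)\le C|t|^{-1/2}$, and Assumption 3 holds with $a=1/2$. ∎

### A.5. Pairs that are adjacent in two orderings

For $\theta^*\in\Theta$, let $f^*(v|z)$ and $f^*(v)$ be the conditional and marginal densities of $X_{\theta^*}$. Write $[0,y]$ for the interval with these endpoints, in either order. With $y'=y+t^\top(z_2-z_1)$, define
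$$\Pi_t=\int\operatorname{Leb}\Big([0,y]\cup\big([0,y']-t^\top(z-z_1)\big)\Big)f^*(v|z)P(dz).$$
Then
$$\Pi_t\ge f^*(v)\max(|y|,|y'|),\qquad\Pi_0=f^*(v)|y|.\tag{A.19}$$
Let $x_k$ be the point with $\theta^*$-index $v$ and $Z$-component $z_k$. Put
$$\mathcal I_{\theta^*}(A,t)=\frac12\int A(x_1,x_2)e^{-\Pi_t}f^*(v|z_1)f^*(v|z_2)\,dy\,dv\,P(dz_1)P(dz_2).$$
In particular, $\mathcal I_{\theta^*}(A,0)$ is the mean of $A$ at two copies of $X$ that are conditionally independent given $X_{\theta^*}$.

**Lemma 3.** *Let Assumption 4 hold, and let $V$ be bounded. Let $A$ be bounded, symmetric and Lipschitz in its two index coordinates. Uniformly over $\theta^*,\theta,\theta'\in\Theta$ with $|\theta-\theta^*|\vee|\theta'-\theta^*|\le n^{-1/5}$,*
$$\frac1n\sum_{\mathcal E_\theta\cap\mathcal E_{\theta'}}A(X_i,X_j)-\mathcal I_{\theta^*}\big(A,n(\theta'-\theta)\big)\prec n^{-1/20}.$$

*Proof.* Resampling one observation changes a bounded number of terms. By (A.1), the average is within $O_\prec(n^{-1/2})$ of its mean. This mean equals
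$$\tfrac12(n-1)E[A(X_1,X_2)(1-\pi)^{n-2}],\tag{A.20}$$
where $\pi$ is the conditional probability that a third observation falls between $X_1$ and $X_2$ in at least one of the two orderings.

Put $t=n(\theta'-\theta)$. Use the coordinates $v=X_{1\theta^*}$ and $y=n(X_{2\theta}-X_{1\theta})$, together with $z_1$ and $z_2$. The Jacobian is $1/n$.

First consider the region where $f^*(v)\ge n^{-1/20}$ and $|y|\le n^{1/10}$. A third observation with $Z_3=z$ falls between the other two exactly when $n(X_{3\theta}-X_{1\theta})$ lies in the union that defines $\Pi_t$. Its $\theta^*$-index is then $v+O(n^{-1/5})$, as is that of $X_2$. The Lipschitz property of $f^*$ and (A.19) give
$$n\pi=\Pi_t+O\big(n^{-1/5}(|y|+|y'|)\big)=\Pi_t\{1+O(n^{-3/20})\}.$$
Since $(1-\pi)^{n-2}=e^{-n\pi}+O(1/n)$, the integrands of (A.20) and of $\mathcal I_{\theta^*}$ differ by $O(n^{-3/20})$. The region has measure $O(n^{1/10})$, so it contributes an error $O(n^{-1/20})$.

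The region $f^*(v)<n^{-1/20}$ contributes $O(n^{-1/20})$ to (A.20), because the index is bounded and each observation has at most two neighbors. It contributes the same order to $\mathcal I_{\theta^*}$, because $\int e^{-\Pi_t}dy\le2/f^*(v)$.

It remains to consider $f^*(v)\ge n^{-1/20}$ and $|y|>n^{1/10}$. At most $Cn^{9/10}$ gaps exceed $n^{-9/10}$, so this region contributes $O(n^{-1/10})$ to (A.20). By (A.19), it contributes $O(e^{-n^{1/20}})$ to $\mathcal I_{\theta^*}$. ∎
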